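\documentclass[a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sprod}[2]{\langle #1,#2 \rangle}
\newcommand{\sK}{{\scriptscriptstyle K}}
\newcommand{\uK}{u^{\sK}}
\newcommand{\PhiK}{\Phi_{\bullet\sK}}
\newcommand{\PhiKK}{\Phi_{\bullet\sK\bullet}}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}

\begin{document}

\title[The anisotropic symmetrization inequality]{A short proof of the anisotropic symmetrization inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the P\'olya-Szeg\H{o} inequality for fully anisotropic Dirichlet integrals, in which the trial function and the Young conjugate of the integrand are both symmetrized with respect to a convex body. One estimate on the layer between two levels of the function yields both the weak differentiability of its symmetral and the inequality. The only geometric tool is the Brunn-Minkowski inequality: the coarea formula, sets of finite perimeter, fine properties of Sobolev functions and iterated symmetrizations are not needed. In a separate argument we recover the description of the extremals due to Bianchi, Cianchi and Gronchi, and show that one of its conditions follows from the others.
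\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a Sobolev function on $\rn$ that decays at infinity, and let $u^\bigstar$ be its radially decreasing symmetral. By the P\'olya-Szeg\H{o} principle,
\begin{equation}\label{PS}
\int_{\rn}A(|\nabla u^\bigstar|)\,dx\leq\int_{\rn}A(|\nabla u|)\,dx
\end{equation}
whenever $A$ is a Young function. Alvino, Ferone, Trombetti and Lions \cite{AFTL} showed that the Euclidean norm can be replaced by any other, provided that the super-level sets of $u$ are rearranged into balls of the dual norm.

A general convex integrand $\Phi(\nabla u)$ is not a function of any norm of the gradient, and it has to be symmetrized together with $u$. Given a convex body $K$, let $\uK$ be the rearrangement of $u$ whose super-level sets are dilates of $K$. Let $\PhiKK$ be obtained from $\Phi$ by taking the Young conjugate, rearranging its sub-level sets into dilates of $-K$, and conjugating back. Then
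\begin{equation}\label{PSaniso}
\int_{\rn}\PhiKK(\nabla\uK)\,dx\leq\int_{\rn}\Phi(\nabla u)\,dx.
\end{equation}

When $K$ is a ball, this inequality was stated by Klimov \cite{Kl1}, who also used inequalities of Brunn-Minkowski type to prove embedding theorems \cite{Kl2}. Cianchi \cite{Ci} proved that case by iterating the Steiner symmetrization inequality of \cite{Kl3}. The result for general $K$ is due to Van Schaftingen \cite{VSch}, whose proof also passes to the limit along sequences of rearrangements. It is remarked in \cite{BGGK} that the methods of that paper, based on Minkowski contents of subgraphs, can be applied as well.

The most direct proof known to us is that of Bianchi, Cianchi and Gronchi \cite{BCG}, to which we refer for more history. They use the coarea formula to compare the two sides of \eqref{PSaniso} on each level surface. There they apply the anisotropic isoperimetric inequality relative to a sub-level set of the conjugate $\Phi_\bullet$, chosen according to the value of $\nabla\uK$. This requires knowing beforehand, from \cite{AFTL}, that $\uK$ is a Sobolev function. It also requires a formula for the derivative of the distribution function, an analysis of $\nabla\uK$ on level surfaces, and the identification of the reduced boundaries of the super-level sets of $u$ and of their normals.

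Our aim is to prove \eqref{PSaniso}, in the generality of \cite{BCG}, without any of these ingredients. Let $f(r)$ be the value of $\uK$ on the boundary of $rK$, and define $\rho(s)$ by $|\rho(s)K|=|\{\Phi_\bullet\leq s\}|$. The inequalities of Brunn-Minkowski and Young give
\begin{equation}\label{idea}
n|K|\rho(s)\,r^{n-1}\big(f(r)-f(R)\big)\leq\int_{\{f(R)<u<f(r)\}}\big(\Phi(\nabla u)+s\big)\,dx
\end{equation}
for $0<r<R$ and every $s\geq0$. The choice $s=1$ shows that $f$ is locally absolutely continuous. Dividing by $R-r$, letting $R\to r$, and only then taking the supremum in $s$, produces the integrand on the left of \eqref{PSaniso}. Since $s$ stays free until the last step, nothing has to be known in advance about $\nabla\uK$. Since only an upper bound for the measure of the layer is used, critical points and flat parts of $u$ need no discussion.

The two devices combined in \eqref{idea} are known. Truncating $u$ at two values of its own rearrangement is the ``symmetrization by truncation'' of Mart\'in, Milman and Pustylnik \cite{MMP}, \cite[Sections 3 and 4]{MaMi}, which builds on Maz'ya \cite{Ma} and Talenti \cite{Ta}. In those papers a single isoperimetric inequality is followed by Jensen's inequality, and this leads to inequalities of the type \eqref{PS}. The idea of bounding $\Phi$ from below by the support functions of the sub-level sets of $\Phi_\bullet$ is taken from \cite{BCG}. Our contribution is the observation that this family of bounds can take the place of Jensen's inequality on a layer, so that level surfaces need never be considered.

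The approach of \cite{BCG} also identifies the extremals in \eqref{PSaniso}. To show that this information is not lost, we derive it at the end of the paper. That part follows the scheme of \cite{BCG} and does use geometric measure theory, in whose language the result is stated. The proof of \eqref{PSaniso} is independent of it.

\section{Notation and background}

We follow the definitions of \cite{BCG}. Subsection \ref{s:gmt} is used only for the case of equality.

\subsection{Gauge functions and convex bodies}
The support function of a nonempty compact convex set $L\subset\rn$ is $h_L(\xi)=\max_{y\in L}\sprod{\xi}{y}$. If $E$ is a nonempty bounded open set, the Brunn-Minkowski inequality \cite[Theorem 4.1]{Ga} states that $|E+L|^{1/n}\geq|E|^{1/n}+|L|^{1/n}$, where $|\cdot|$ is Lebesgue measure. Hence
\begin{equation}\label{BM}
|E+\varepsilon L|-|E|\geq\varepsilon\,n|L|^{\frac1n}|E|^{\frac{n-1}n}\qquad\text{for $\varepsilon>0$.}
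\end{equation}
We read $0^{\frac{n-1}{n}}$ as $0$ even if $n=1$, so that \eqref{BM} also holds for $E=\emptyset$.

Throughout, $K$ is a convex body with $0\in\inte(K)$, $\kappa=|K|$, and $H_0(x)=\min\{\lambda\geq0:x\in\lambda K\}$ is its gauge function. As $|\{H_0\leq r\}|=\kappa r^n$,
\begin{equation}\label{polar}
\int_{\rn}g(H_0(x))\,dx=n\kappa\int_0^\infty g(r)\,r^{n-1}\,dr
\end{equation}
for measurable $g\geq0$. The function $H_0$ is Lipschitz, convex and positively homogeneous. At a point $x\neq0$ of differentiability we thus have $\sprod{\nabla H_0(x)}{y}\leq H_0(y)$ for all $y$, with equality at $y=x$. Therefore
\begin{equation}\label{eikonal}
h_K(\nabla H_0(x))=1.
\end{equation}

\subsection{$n$-dimensional Young functions}
These are the convex, lower semicontinuous functions $\Phi:\rn\to[0,\infty]$ that vanish at $0$, are finite near $0$, and tend to $\infty$ at infinity. The Young conjugate
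\[
\Phi_\bullet(\eta)=\sup_{\xi\in\rn}\big(\sprod{\xi}{\eta}-\Phi(\xi)\big)
\]
belongs to the same class, and $(\Phi_\bullet)_\bullet=\Phi$ \cite[Theorem 12.2 and Corollary 14.2.2]{Ro}. For $s\geq0$ set
\[
L_s=-\{\Phi_\bullet\leq s\},\qquad\rho(s)=\big(|L_s|/\kappa\big)^{\frac1n}.
\]
Each $L_s$ is compact, convex and contains $0$, which is an interior point if $s>0$. Young's inequality $\sprod{\xi}{\eta}\leq\Phi(\xi)+\Phi_\bullet(\eta)$ gives
\begin{equation}\label{young}
h_{L_s}(-\xi)\leq\Phi(\xi)+s\qquad\text{for $\xi\in\rn$ and $s\geq0$.}
\end{equation}
Taking $s=1$, we see that
\begin{equation}\label{coercive}
|\xi|\leq C(\Phi(\xi)+1)\qquad\text{for $\xi\in\rn$,}
\end{equation}
with a constant $C$ depending on $\Phi$.

\subsection{Sobolev functions}
For measurable $u:\rn\to\R$ and $t\in\R$, let $\mu(t)=|\{u>t\}|$. We write $u\in\mathcal M_{\rm d}(\rn)$ if $\mu(t)<\infty$ for all $t>\essinf u$; the value $\essinf u=-\infty$ is allowed. The trial functions form the class
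\[
V^{1,\Phi}_{\rm d}(\rn)=\Big\{u\in W^{1,1}_{\rm loc}(\rn)\cap\mathcal M_{\rm d}(\rn):\int_{\rn}\Phi(\nabla u)\,dx<\infty\Big\}.
\]
If $u\in W^{1,1}_{\rm loc}(\rn)$ and $a\leq b$, the truncation $\min\{(u-a)_+,b-a\}$ lies in $W^{1,1}_{\rm loc}(\rn)$ and has gradient $\chi_{\{a<u<b\}}\nabla u$.

\subsection{Symmetrizations}
The symmetral of $u\in\mathcal M_{\rm d}(\rn)$ with respect to $K$ is given, for $x\neq0$, by
\[
\uK(x)=f(H_0(x)),\qquad\text{where}\quad f(r)=\inf\{t\in\R:\mu(t)\leq\kappa r^n\}\quad\text{for $r>0$.}
\]
The profile $f$ is real-valued and non-increasing. Since $\mu$ is right-continuous,
\begin{equation}\label{inverse}
f(r)>t\quad\text{if and only if}\quad\mu(t)>\kappa r^n.
\end{equation}
Thus $\uK$ has the same distribution function and essential infimum as $u$, and so belongs to $\mathcal M_{\rm d}(\rn)$. Moreover,
\begin{equation}\label{levels}
|\{u>f(r)\}|\leq\kappa r^n\leq|\{u\geq f(r)\}|\qquad\text{for $r>0$.}
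\end{equation}
The first inequality is \eqref{inverse} with $t=f(r)$. The second is trivial if $f(r)=\essinf u$. Otherwise $\mu$ is finite near $f(r)$, and it follows on letting $t\uparrow f(r)$ in \eqref{inverse}.

The symmetral $\PhiK$ of $\Phi_\bullet$ is the nonnegative function with $\{\PhiK\leq s\}=-\rho(s)K$ for $s\geq0$, and $\PhiKK$ is its Young conjugate. So $\PhiKK(\xi)$ is the supremum of $\sprod{\xi}{\eta}-s$ over all $s\geq0$ and $\eta\in-\rho(s)K$. In other words,
\begin{equation}\label{B}
\PhiKK(\xi)=B(h_K(-\xi)),\qquad\text{where}\quad B(p)=\sup_{s\geq0}\big(\rho(s)p-s\big)\quad\text{for $p\geq0$.}
\end{equation}

\subsection{Perimeter and level surfaces}\label{s:gmt}
Let $L$ be a compact convex set containing $0$. Let $E$ be a set of finite perimeter with $0<|E|<\infty$, reduced boundary $\partial^*E$ and outer normal $\nu^E$. Wulff's inequality reads
\begin{equation}\label{wulff}
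P_L(E):=\int_{\partial^*E}h_L(\nu^E)\,d\cH^{n-1}\geq n|L|^{\frac1n}|E|^{\frac{n-1}n}.
\end{equation}
If $|L|>0$, equality holds exactly when $E=x+aL$ up to a null set, for some $x\in\rn$ and $a>0$ \cite{FoMu}. Translating $L$ does not change $P_L$, so $0$ need not be interior to $L$.

Let $u\in V^{1,\Phi}_{\rm d}(\rn)$ be precisely represented, and put $I=(\essinf u,\esssup u)$. By \eqref{coercive}, the truncations of $u$ between two levels in $I$ belong to $W^{1,1}(\rn)$, and the following standard facts apply \cite{BrZi}, \cite[Theorem 3.40]{AFP}. For a.e.\ $t\in I$ the set $\{u>t\}$ has finite perimeter, and its reduced boundary is $\cH^{n-1}$-equivalent to $\{u=t\}$. For Borel functions $g\geq0$,
\begin{equation}\label{coarea}
\int_{\rn}g\,|\nabla u|\,dx=\int_I\int_{\{u=t\}}g\,d\cH^{n-1}\,dt.
\end{equation}
Finally, for a.e.\ $t\in I$, one has $\nabla u\neq0$ and $\nu^{\{u>t\}}=-\nabla u/|\nabla u|$ at $\cH^{n-1}$-a.e.\ point of $\{u=t\}$. The formula for the normal follows by integrating $\nabla u/|\nabla u|$ against the identity $Dv=\int D\chi_{\{v>t\}}\,dt$ for a truncation $v$, and comparing with \eqref{coarea}.

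\section{Main results}

The symmetrization inequality is stated as in \cite[Theorem 3.1]{BCG}. In particular, neither $K$ nor $\Phi$ has to be symmetric, and $\Phi$ may grow linearly, vanish near $0$, or take the value $\infty$.

\begin{thm}\label{t:main}
For every $n$-dimensional Young function $\Phi$ and every $u\in V^{1,\Phi}_{\rm d}(\rn)$, the symmetral $\uK$ belongs to $V^{1,\PhiKK}_{\rm d}(\rn)$, and
\begin{equation}\label{main}
\int_{\rn}\PhiKK(\nabla\uK)\,dx\leq\int_{\rn}\Phi(\nabla u)\,dx.
\end{equation}
\end{thm}

\begin{example}
If $\Phi(\xi)=A(h_K(-\xi))$ for a Young function $A$, the sub-level sets of $\Phi_\bullet$ are already dilates of $-K$, and hence $\PhiKK=\Phi$. Then \eqref{main} is the convex symmetrization inequality, which is \eqref{PS} when $K$ is the unit ball.
\end{example}

The next statement combines Theorems 3.2(i) and 3.5 of \cite{BCG}, and adds that their condition (d) is redundant. The symbol $\partial$ denotes the subdifferential.

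\begin{thm}\label{t:equality}
Let $\Phi$ and $u$ be as in Theorem \ref{t:main}, with $0<\Phi(\xi)<\infty$ for $\xi\neq0$. Equality holds in \eqref{main} if and only if, for a.e.\ $t\in I$, there is $s_t\geq0$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The set $\{\Phi_\bullet\leq s_t\}$ has nonempty interior.
\item Up to a null set, $\{u\geq t\}=x_t-a_t\{\Phi_\bullet\leq s_t\}$ for some $x_t\in\rn$ and $a_t>0$.
\item At $\cH^{n-1}$-a.e.\ $x\in\{u=t\}$, one has $\nabla u(x)\in\partial\Phi_\bullet(\eta)$ for some $\eta$ with $\Phi_\bullet(\eta)=s_t$.
\item At $\cH^{n-1}$-a.e.\ $x\in\{\uK=t\}$, one has $\nabla\uK(x)\in\partial\PhiK(\eta)$ for some $\eta$ with $\PhiK(\eta)=s_t$.
\item Either $s_t=0$, or
\[
\int_{\{u=t\}}\frac{d\cH^{n-1}}{|\nabla u|}=\int_{\{\uK=t\}}\frac{d\cH^{n-1}}{|\nabla\uK|}.
\]
\end{enumerate}
The equivalence remains true if {\rm(d)} is omitted. In the case of equality, $u$ agrees a.e.\ with a function whose super-level sets are convex.
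\end{thm}

Part (ii) of \cite[Theorem 3.2]{BCG} rewrites (c) for strictly convex $\Phi$ by means of \cite[Theorems 26.1 and 26.3]{Ro}. It involves no symmetrization, and we do not repeat it.

\section{Technical lemmas on Sobolev functions}

Both lemmas of this section are classical, and we prove them so that the whole argument can be read here. The first is a form of the anisotropic Sobolev inequality in $W^{1,1}$; see \cite{Gr}. Its derivation by enlarging level sets is also well known; compare \cite{BoHo}.

\begin{lemma}\label{l:sobolev}
If $L$ is a compact convex set containing $0$ and $0\leq v\in W^{1,1}(\rn)$, then
\begin{equation}\label{sobolev}
n|L|^{\frac1n}\int_0^\infty|\{v>t\}|^{\frac{n-1}n}\,dt\leq\int_{\rn}h_L(-\nabla v)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $v\in C_c^\infty(\rn)$, and let $v_\varepsilon(x)=\max_{y\in L}v(x-\varepsilon y)$ for $0<\varepsilon<1$. Then $\{v_\varepsilon>t\}=\{v>t\}+\varepsilon L$, and \eqref{BM} gives
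\[
\int_{\rn}\frac{v_\varepsilon-v}{\varepsilon}\,dx=\int_0^\infty\frac{|\{v_\varepsilon>t\}|-|\{v>t\}|}{\varepsilon}\,dt\geq n|L|^{\frac1n}\int_0^\infty|\{v>t\}|^{\frac{n-1}n}\,dt.
\]
The functions $(v_\varepsilon-v)/\varepsilon$ are supported in a fixed compact set. By Taylor's formula they converge uniformly to $h_L(-\nabla v)$ as $\varepsilon\to0$, and \eqref{sobolev} follows.

In general, take nonnegative $v_j\in C_c^\infty(\rn)$ converging to $v$ in $W^{1,1}(\rn)$ and a.e. The right-hand sides of \eqref{sobolev} converge, since $h_L$ is Lipschitz. Fatou's lemma gives $|\{v>t\}|\leq\liminf_j|\{v_j>t\}|$ for all $t>0$, and a second application, in the variable $t$, concludes the proof.
\end{proof}

The second lemma is the chain rule for functions of $H_0$.

\begin{lemma}\label{l:radial}
Let $f$ be locally absolutely continuous in $(0,\infty)$, with $\int_0^R|f'(r)|r^{n-1}\,dr<\infty$ for all $R>0$. Then $f(H_0)\in W^{1,1}_{\rm loc}(\rn)$, and its gradient is $f'(H_0)\nabla H_0$.
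\end{lemma}

\begin{proof}
Fix $R>0$ and let $\Omega=\{H_0<R\}$. For $g\in L^1((0,R),r^{n-1}dr)$ define $w_g(x)=-\int_{H_0(x)}^Rg(r)\,dr$ in $\Omega\setminus\{0\}$. By \eqref{polar} and Fubini's theorem,
\[
\|w_g\|_{L^1(\Omega)}+\|g(H_0)\nabla H_0\|_{L^1(\Omega)}\leq C(K,R)\int_0^R|g(r)|\,r^{n-1}\,dr.
\]
If $g$ is continuous on $[0,R]$, then $w_g$ is Lipschitz with gradient $g(H_0)\nabla H_0$. By density, $w_g\in W^{1,1}(\Omega)$ with this gradient for every $g$. For $g=f'$ we have $w_g=f(H_0)-f(R)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $f$ be the profile of $\uK$. For $0<r<R$ consider the layer and the truncation
\[
S=\{f(R)<u<f(r)\},\qquad v=\min\{(u-f(R))_+,\,f(r)-f(R)\}.
\]
By \eqref{levels},
\begin{equation}\label{layer}
|S|\leq\kappa(R^n-r^n).
\end{equation}
The function $v$ is bounded and vanishes outside a set of finite measure, and $\nabla v=\chi_S\nabla u$ is integrable by \eqref{coercive}. Hence $v\in W^{1,1}(\rn)$. Again by \eqref{levels}, $|\{v>t\}|\geq\kappa r^n$ for $0<t<f(r)-f(R)$. Lemma \ref{l:sobolev} with $L=L_s$, followed by \eqref{young}, gives
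\begin{equation}\label{key}
n\kappa\rho(s)\,r^{n-1}\big(f(r)-f(R)\big)\leq\int_Sh_{L_s}(-\nabla u)\,dx\leq\int_S\Phi(\nabla u)\,dx+s|S|
\end{equation}
for every $s\geq0$.

First take $s=1$, and recall that $\rho(1)>0$. Finitely many disjoint intervals $(r_i,R_i)$ in $[a,b]\subset(0,\infty)$ have disjoint layers. By \eqref{layer} and \eqref{key}, the union $U$ of these layers satisfies
\[
|U|\leq n\kappa b^{n-1}\sum_i(R_i-r_i),\qquad
\sum_i\big(f(r_i)-f(R_i)\big)\leq\frac{\int_U(\Phi(\nabla u)+1)\,dx}{n\kappa\rho(1)a^{n-1}}.
\]
Since $\Phi(\nabla u)$ is integrable, $f$ is locally absolutely continuous in $(0,\infty)$.

Next, let $G(r)=\int_{\{u>f(r)\}}\Phi(\nabla u)\,dx$. This function is non-decreasing, and the right-hand side of \eqref{key} is at most $G(R)-G(r)+s\kappa(R^n-r^n)$. Let $r$ be a point where $f$ and $G$ are both differentiable. Dividing \eqref{key} by $R-r$ and letting $R\downarrow r$, we obtain
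\[
n\kappa r^{n-1}\big(\rho(s)|f'(r)|-s\big)\leq G'(r)\qquad\text{for every $s\geq0$.}
\]
Take the supremum in $s$ and integrate in $r$. With $B$ as in \eqref{B}, the result is
\begin{equation}\label{oneD}
n\kappa\int_0^\infty B(|f'(r)|)\,r^{n-1}\,dr\leq\int_0^\infty G'(r)\,dr\leq\int_{\rn}\Phi(\nabla u)\,dx.
\end{equation}

As $\rho(1)p\leq B(p)+1$, inequality \eqref{oneD} shows that Lemma \ref{l:radial} applies. Thus $\uK\in W^{1,1}_{\rm loc}(\rn)$ and $\nabla\uK=-|f'(H_0)|\nabla H_0$. By \eqref{eikonal} and \eqref{B}, $\PhiKK(\nabla\uK)=B(|f'(H_0)|)$ a.e. Therefore, by \eqref{polar}, the left-hand sides of \eqref{oneD} and \eqref{main} coincide. This proves \eqref{main}, and with it that $\uK\in V^{1,\PhiKK}_{\rm d}(\rn)$.
\end{proof}

We turn to the extremals. The three nonnegative terms in \eqref{deficit} below correspond to the three inequalities used on each level surface in \cite{BCG}.

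\begin{proof}[Proof of Theorem \ref{t:equality}]
For $t\in I$ define $r_t>0$ by $\kappa r_t^n=\mu(t)$. By \eqref{inverse} and the continuity of $f$, we have $f(r_t)=t$. Being locally absolutely continuous, $f$ maps null sets to null sets, so it is differentiable at $r_t$ for a.e.\ $t$. Differentiating $f(r_t)=t$ shows that, for a.e.\ $t\in I$,
\[
p_t:=-f'(r_t)>0\qquad\text{and}\qquad m_t:=-\mu'(t)=\frac{n\kappa r_t^{n-1}}{p_t}.
\]
For such $t$ we have $\{\uK=t\}=\partial(r_tK)$, and $\nabla\uK=-p_t\nabla H_0$ at $\cH^{n-1}$-a.e.\ point of this set. Moreover,
\begin{equation}\label{mass}
\int_{\{u=t\}}\frac{d\cH^{n-1}}{|\nabla u|}\leq m_t=\frac{P_K(r_tK)}{p_t}=\int_{\{\uK=t\}}\frac{d\cH^{n-1}}{|\nabla\uK|}\qquad\text{for a.e.\ $t\in I$.}
\end{equation}
Indeed, by \eqref{coarea} the integral of the left-hand side over any $[a,b]\subset I$ is at most $\mu(a)-\mu(b)$, which gives the inequality. The equalities follow from the equality case of \eqref{wulff} and from \eqref{eikonal}.

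Apply \eqref{coarea} to the right-hand side of \eqref{oneD}, and substitute $t=f(r)$ on its left-hand side. Since $\Phi(0)=B(0)=0$, the right-hand side of \eqref{main} exceeds the left-hand side by $\int_ID(t)\,dt$, where
\[
D(t)=\int_{\{u=t\}}\frac{\Phi(\nabla u)}{|\nabla u|}\,d\cH^{n-1}-m_tB(p_t).
\]
Both terms of $D(t)$ are finite for a.e.\ $t$. For a.e.\ $t\in I$ and all $s\geq0$ we then have the identity
\begin{equation}\label{deficit}
D(t)+D_0=D_1+D_2+D_3,
\end{equation}
where
\begin{align*}
D_0&=m_t\big(B(p_t)-\rho(s)p_t+s\big),\\
D_1&=\int_{\{u=t\}}\frac{\Phi(\nabla u)+s-h_{L_s}(-\nabla u)}{|\nabla u|}\,d\cH^{n-1},\\
D_2&=P_{L_s}(\{u>t\})-n\kappa\rho(s)r_t^{n-1},\\
D_3&=s\bigg(m_t-\int_{\{u=t\}}\frac{d\cH^{n-1}}{|\nabla u|}\bigg).
\end{align*}
These four quantities are nonnegative, by \eqref{B}, \eqref{young}, \eqref{wulff} and \eqref{mass} respectively.

Let us see when they vanish, writing $s$ for $s_t$ in (a)--(e). If $\Psi$ is either $\Phi_\bullet$ or $\PhiK$, then
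\[
\Psi_\bullet(\xi)\geq\sprod{\xi}{\eta}-\Psi(\eta)\geq\sprod{\xi}{\eta}-s\qquad\text{for $\eta\in\{\Psi\leq s\}$.}
\]
Equality holds throughout exactly when $\xi\in\partial\Psi(\eta)$ and $\Psi(\eta)=s$. As $\{\Psi\leq s\}$ is compact, such an $\eta$ exists if and only if $\Psi_\bullet(\xi)=h_{\{\Psi\leq s\}}(\xi)-s$. Thus (c) means $D_1=0$, and (d) means $D_0=0$. By \eqref{mass}, (e) means $D_3=0$. Finally, $|\{u=t\}|=0$ for a.e.\ $t$. Hence, when (a) holds, (b) means $D_2=0$, by the equality case of \eqref{wulff}.

We claim that $s$ can always be chosen with $D_0=0$. By \eqref{young}, for every $M>0$ the set $L_s$ lies in the ball about $0$ of radius $(s+\max_{|\xi|=M}\Phi(\xi))/M$. Since $\Phi$ is finite, $\rho(s)=o(s)$ as $s\to\infty$. Also, $\rho$ is non-decreasing and right-continuous, hence upper semicontinuous. So the supremum defining $B(p_t)$ is attained, which is the claim. By \eqref{deficit}, it follows that $D(t)\geq0$ for a.e.\ $t$.

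Suppose that equality holds in \eqref{main}. Then $D(t)=0$ for a.e.\ $t$, and if $s=s_t$ is chosen with $D_0=0$, then $D_1=D_2=D_3=0$ as well. From $D_1=0$ we get $h_{L_s}(-\nabla u)\geq\Phi(\nabla u)>0$ at $\cH^{n-1}$-a.e.\ point of $\{u=t\}$. This set has positive $\cH^{n-1}$ measure, by \eqref{wulff} applied with a ball, so $P_{L_s}(\{u>t\})>0$. Now $D_2=0$ forces $\rho(s)>0$. This is (a), and (b)--(e) follow.

Conversely, suppose that (a), (b), (c) and (e) hold for a.e.\ $t$. Then \eqref{deficit} with $s=s_t$ reads $D(t)+D_0=0$. Both terms are nonnegative, so both vanish. This gives equality in \eqref{main}, and also (d).

For the last assertion, take a countable dense set $Q\subset I$ of levels at which (a) and (b) hold. For $\tau\in Q$ let $C_\tau$ be the interior of $x_\tau+a_\tau L_{s_\tau}$. These open convex sets decrease with $\tau$, because they do so up to null sets. Put $\tilde u(x)=\sup\{\tau\in Q:x\in C_\tau\}$, with $\sup\emptyset=\essinf u$. Then $\tilde u=u$ a.e., and $\{\tilde u\geq t\}=\bigcap_{\tau\in Q,\,\tau<t}C_\tau$ is convex for every $t\in I$.
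\end{proof}

\end{document}
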